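\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}{Remark}[section]
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{A Short Proof of the Vanishing Shear Viscosity Limit\\ for the Planar MHD System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Qin, Yang, Yao and Zhou on the planar MHD system with large data and heat conductivity $\kappa(\rho,\theta)\ge\kappa_1\theta^q$, $q>0$. The theorem comprises global existence, estimates uniform in the shear viscosity $\mu$, and convergence at the rate $\mu^{1/4}$. In the mass coordinate, one energy inequality with a truncated exponential weight yields all the required derivative bounds for the transverse velocity and the magnetic field. The temperature is then bounded by the maximum principle. Neither parabolic $L^p$ theory nor $L^1$ estimates for differentiated equations are used, and $H^1$ initial data suffice.

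\medskip
{\bf Keywords}. Planar MHD, vanishing shear viscosity, weighted energy estimate, boundary layer.

\medskip
{\bf 2020 MSC}. 35B25; 35B45; 76N10; 76N20; 76W05.
\end{abstract}

\section{Introduction}

Planar flows of a conducting perfect gas in a constant longitudinal magnetic field obey
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+\big(\rho u^2+p+\tfrac12|\bb|^2\big)_x=\lambda u_{xx},\\
&(\rho\bw)_t+(\rho u\bw-\bb)_x=\mu\bw_{xx},\\
&\bb_t+(u\bb-\bw)_x=\nu\bb_{xx},\\
&(\rho\theta)_t+(\rho u\theta)_x-(\kappa\theta_x)_x+pu_x=\lambda u_x^2+\mu|\bw_x|^2+\nu|\bb_x|^2 .
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the temperature $\theta$, the velocity $(u,\bw)\in\mathbb R\times\mathbb R^2$ and the transverse field $\bb\in\mathbb R^2$. The pressure is $p=\gamma\rho\theta$, the specific heat is normalized to one, and $\gamma,\lambda,\mu,\nu$ are positive constants. Of the heat conductivity we require only that
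\begin{equation}\label{kappa}
\kappa\in C^1\big((0,\infty)^2\big),\qquad \kappa(\rho,\theta)\ge\kappa_1\theta^q\quad\text{for some }\kappa_1,q>0 .
\end{equation}
The system is posed on $Q_T=\Omega\times(0,T)$, $\Omega=(0,1)$, with
\begin{equation}\label{ibc}
\left\{\begin{aligned}
&(\rho,u,\bw,\bb,\theta)|_{t=0}=(\rho_0,u_0,\bw_0,\bb_0,\theta_0),\\
&(u,\bb,\theta_x)|_{x=0,1}=0,\qquad \bw|_{x=0}=\bw^-(t),\quad \bw|_{x=1}=\bw^+(t).
\end{aligned}\right.
\end{equation}
When $\mu=0$, the boundary conditions on $\bw$ are dropped. Their loss is the source of the boundary layer.

The large data theory in one dimension goes back to Kazhikhov and Shelukhin \cite{KS}. For planar MHD with temperature dependent conductivity and fixed $\mu$, see \cite{CW,Wang,FHL,HJ,HSS}. The limit $\mu\to0$ and its boundary layer were studied for the Navier--Stokes equations in \cite{S,FS,JZ}. For \eqref{mhd}, Fan, Jiang and Nakamura \cite{FJN} passed to the limit in weak solutions, and Ye and Zhang \cite{YZ} treated constant coefficients by means of the effective viscous flux and material derivatives.

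The closest works are those of Zhou, Qin and Qu \cite{ZQQ} and of Qin, Yang, Yao and Zhou \cite{QYYZ}, where $\kappa$ is subject to a lower bound only. Both rely on an $L^p$ estimate for $u_{xx}$, for which $u_0\in W^{2,m}(\Omega)$ with $m>1$ is assumed. They then bound $\bw_x$ five times in succession: in $L^2$ with the weights $\mu$ and $\omega^2$, in $L^1$, and in $L^2$ with the weights $\sqrt\mu$ and $\omega$, where
\[
\omega(x)=\min\{x,1-x\}.
\]
An $L^1$ estimate for the equation of $\theta_x$ finally bounds the temperature. Our purpose is to prove the main theorem of \cite{QYYZ} without this chain.

We write $\|\cdot\|_r$ for the $L^r$ norm in the space variable, and $\|\cdot\|=\|\cdot\|_2$. The data satisfy
\begin{equation}\label{data}
\left\{\begin{aligned}
&\rho_0,\bw_0,\theta_0\in H^1(\Omega),\quad u_0,\bb_0\in H_0^1(\Omega),\quad \min\rho_0>0,\quad\min\theta_0>0,\\
&\bw^\pm\in C^1[0,T],\quad \bw_0(0)=\bw^-(0),\quad\bw_0(1)=\bw^+(0).
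\end{aligned}\right.
\end{equation}
As in \cite{QYYZ}, let $\mathbb F$ be the class of all $(\rho,u,\bw,\bb,\theta)$ such that
\begin{equation*}
\mathbb F:\left\{\begin{aligned}
&\rho,\theta>0,\quad (u,\bb)|_{x=0,1}=0,\quad (\rho,1/\rho,u,\bw,\bb,\theta,1/\theta)\in L^\infty(Q_T),\\
&\bw\in L^\infty(0,T;W^{1,1}),\quad(\rho_t,\rho_x,u_x,\bb_x,\theta_x,\sqrt\omega\,\bw_x)\in L^\infty(0,T;L^2),\\
&(u_x,\bb_x,\theta_x)\in L^2(0,T;L^\infty),\quad (u_t,\bw_t,\bb_t,\theta_t,u_{xx},\theta_{xx},\sqrt\omega\,\bb_{xx})\in L^2(Q_T).
\end{aligned}\right.
\end{equation*}

\begin{theorem}\label{main}
Assume \eqref{kappa} and \eqref{data}.

(i) For every $\mu>0$, problem \eqref{mhd}--\eqref{ibc} has exactly one strong solution, that is, one solution with
\begin{gather*}
\inf_{Q_T}\rho>0,\quad\inf_{Q_T}\theta>0,\quad \rho\in L^\infty(0,T;H^1),\quad (\rho_t,u_t,\bw_t,\bb_t,\theta_t)\in L^2(Q_T),\\
(u,\bw,\bb,\theta)\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2).
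\end{gather*}
Given any $\mu_0>0$, there is a constant $C$ such that, for all $\mu\in(0,\mu_0]$,
\begin{equation}\label{ve}
\begin{aligned}
&C^{-1}\le\rho,\theta\le C,\qquad\|(u,\bw,\bb)\|_{L^\infty(Q_T)}\le C,\\
&\|(\rho_t,\rho_x,u_x,\bb_x,\theta_x)\|_{L^\infty(0,T;L^2)}+\|(u_t,\bb_t,\theta_t,u_{xx},\theta_{xx})\|_{L^2(Q_T)}\le C,\\
&\|\bw_x\|_{L^\infty(0,T;L^1)}+\|\bw_t\|_{L^2(Q_T)}\le C,\\
&\mu^{1/4}\|\bw_x\|_{L^\infty(0,T;L^2)}+\mu^{3/4}\|\bw_{xx}\|_{L^2(Q_T)}\le C,\\
&\|\sqrt\omega\,\bw_x\|_{L^\infty(0,T;L^2)}+\|\sqrt\omega\,\bb_{xx}\|_{L^2(Q_T)}\le C .
\end{aligned}
\end{equation}

(ii) The problem with $\mu=0$ has exactly one solution $(\ol\rho,\ol u,\ol\bw,\ol\bb,\ol\theta)$ in $\mathbb F$. For all $\alpha\in(0,1/4)$, $\delta\in(0,1/2)$ and $r\in[1,\infty)$, with $\Omega_\delta=(\delta,1-\delta)$, we have as $\mu\to0$
\begin{align*}
&(\rho,u,\bb,\theta)\to(\ol\rho,\ol u,\ol\bb,\ol\theta)&&\text{in }C^\alpha(\ol Q_T),\\
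&(u_x,\bb_x,\theta_x,\sqrt\mu\,\bw_x)\to(\ol u_x,\ol\bb_x,\ol\theta_x,0)&&\text{in }L^2(Q_T),\\
&\bw\to\ol\bw&&\text{in }L^r(Q_T)\text{ and }C^\alpha(\ol\Omega_\delta\times[0,T]),\\
&(\rho_t,\rho_x)\rightharpoonup(\ol\rho_t,\ol\rho_x)&&\text{weakly-$*$ in }L^\infty(0,T;L^2(\Omega)),\\
&\bw_x\rightharpoonup\ol\bw_x&&\text{weakly-$*$ in }L^\infty(0,T;L^2(\Omega_\delta)),\\
&(u_t,\bw_t,\bb_t,\theta_t)\rightharpoonup(\ol u_t,\ol\bw_t,\ol\bb_t,\ol\theta_t)&&\text{weakly in }L^2(Q_T),\\
&(u_{xx},\theta_{xx})\rightharpoonup(\ol u_{xx},\ol\theta_{xx})&&\text{weakly in }L^2(Q_T),\\
&\bb_{xx}\rightharpoonup\ol\bb_{xx}&&\text{weakly in }L^2(\Omega_\delta\times(0,T)).
\end{align*}

(iii) The convergence has the rate
\begin{multline*}
\|(\rho-\ol\rho,u-\ol u,\bw-\ol\bw,\bb-\ol\bb,\theta-\ol\theta)\|_{L^\infty(0,T;L^2)}\\
+\|(u_x-\ol u_x,\bb_x-\ol\bb_x,\theta_x-\ol\theta_x)\|_{L^2(Q_T)}=O(\mu^{1/4}).
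\end{multline*}
\end{theorem}

\begin{remark}
This is Theorem 1.1 of \cite{QYYZ}, without the hypothesis $u_0\in W^{2,m}$ and with one derivative less on $\kappa$. The bound $\mu\le\mu_0$ is tacit there; it is forced by $\eqref{ve}_4$ unless $\bw_0$ is constant. The proof also removes the weights from the regularity of the limit:
\begin{equation}\label{extra}
\ol\bw_x\in L^\infty(0,T;L^2(\Omega)),\qquad\ol\bb_{xx}\in L^2(Q_T).
\end{equation}
\end{remark}

Let us outline the proof of \eqref{ve}. We use the mass coordinate $y$, in which there are no convection terms, so that the transverse equations can be treated before anything is known about $\|u_x\|_\infty$. With $d$ the distance to the boundary, we estimate $\|\psi\bw_y\|$ for the single weight
\[
\psi=\min\big\{1,\ \mu^{1/4}e^{d/\sqrt\mu}\big\}.
\]
Since $\sqrt\mu\,|\psi'|\le\psi$, the commutator with the viscous term is of lower order. Since $\psi\le\mu^{1/4}$ on the boundary, the boundary terms are absorbed. On the other hand, $\psi^2$ dominates both $\sqrt\mu$ and $d$, and $1/\psi$ is bounded in $L^2$. Hence the last three lines of \eqref{ve}, including the $L^1$ bound, come from one Gronwall argument (Lemma \ref{key}). This takes the place of Lemmas 2.3, 2.5--2.9 and 2.11--2.13 of \cite{QYYZ}. The same argument bounds the transverse heat production in $L^1(0,T;L^\infty)$. The maximum principle then gives $\Theta\le C\Theta^{3/4}$ for $\Theta=1+\max\theta$, which controls $\theta$ and $u_{xx}$ together (Lemma \ref{temp}).

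The function $\psi^{-2}$ is essentially the weight $1+\varepsilon^{-1}e^{-cd/\varepsilon}$, $\varepsilon=\sqrt\mu$, that defines ``balanced norms'' in the numerical analysis of linear reaction--diffusion problems \cite{AMM,MS}. The remaining tools are also known. The formula for the specific volume is due to \cite{KS}, and the multiplier $\theta^{-\alpha}$ is used as in \cite{FHL,HJ,QYYZ}. From \cite{QYYZ} we take the integration by parts in time in \eqref{bid}, the multiplier in Lemma \ref{flux} and, in condensed form, the difference estimate of Lemma \ref{comp}. All these steps are proved below.

The boundary layer theorem of \cite{QYYZ} follows as well. It uses a notion from \cite{FS}.

\begin{definition}
Let $V^\mu$ be the difference between the solutions with shear viscosities $\mu$ and $0$. A function $\delta(\mu)$ decreasing to $0$ as $\mu\downarrow0$ is a BL-thickness if
\[
\lim_{\mu\to0}\|V^\mu\|_{L^\infty(\Omega_{\delta(\mu)}\times(0,T))}=0,\qquad\liminf_{\mu\to0}\|V^\mu\|_{L^\infty(Q_T)}>0 .
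\]
\end{definition}

\begin{theorem}\label{bl}
Assume \eqref{kappa}, \eqref{data} and $(\bw^-,\bw^+)\not\equiv(\ol\bw(0,\cdot),\ol\bw(1,\cdot))$. Then every $\delta(\mu)\downarrow0$ with $\sqrt\mu/\delta(\mu)\to0$ is a BL-thickness, and $\bw$ is the only component that fails to converge uniformly on $Q_T$.
\end{theorem}

Section 2 contains the proof of Theorem \ref{main}, and Section 3 that of Theorem \ref{bl}.

\section{Proof of Theorem 1.1}

Let $M=\int_\Omega\rho_0\,dx$ and $I=(0,M)$. We regard the initial data as functions of $y=\int_0^x\rho_0\in I$ and put $v_0=1/\rho_0$. In the mass coordinate, with $v=1/\rho$, system \eqref{mhd} reads
\begin{equation}\label{lag}
\left\{\begin{aligned}
&v_t=u_y,\\
&u_t=(\lambda u_y/v-P)_y,\\
&\bw_t=(\mu\bw_y/v+\bb)_y,\\
&(v\bb)_t=(\nu\bb_y/v+\bw)_y,\\
&\theta_t=(k\theta_y)_y+f,
\end{aligned}\right.
\end{equation}
with the boundary conditions of \eqref{ibc} at $y=0,M$. Here
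\[
P=\frac{\gamma\theta}v+\frac{|\bb|^2}2,\qquad k(v,\theta)=\frac{\kappa(1/v,\theta)}v,\qquad f=\frac{\lambda u_y^2+\mu|\bw_y|^2+\nu|\bb_y|^2-\gamma\theta u_y}v .
\]
We solve \eqref{lag}, and return to the variable $x(y,t)=\int_0^yv$ at the end of Section 2.1. Note that $x_y=v$, $x_t=u$ and $\int_Iv\,dy=1$.

We shall often use the inequalities
\begin{equation}\label{sob}
\|g\|_\infty^2\le C\|g\|\,\|g\|_{H^1}\quad(g\in H^1),\qquad\|g\|_\infty^2\le2\|g\|\,\|g_y\|\quad(g\in H^1_0).
\end{equation}
Applying the first to $g(t)-g(s)$ gives
\begin{equation}\label{hol}
|g(y,t)-g(z,s)|\le C\big(\|g\|_{L^\infty H^1}+\|g_t\|_{L^2L^2}\big)\big(|y-z|^{1/2}+|t-s|^{1/4}\big).
\end{equation}
Set $\mathbb X_\tau=L^2(0,\tau;H^2(I))\cap H^1(0,\tau;L^2(I))\subset C([0,\tau];H^1(I))$. Local existence is standard; we include the argument because the data are only in $H^1$.

\begin{lemma}\label{local}
Fix $\mu>0$ and $\bw^\pm$. For some $\tau>0$, the initial boundary value problem for \eqref{lag} has a solution with $U=(u,\bw,\bb,\theta)\in\mathbb X_\tau$, $v\in C([0,\tau];H^1)$ and $\min v,\min\theta>0$. The time $\tau$ depends on the initial data only through a bound for $\|(v_0,U_0)\|_{H^1}+\|(1/v_0,1/\theta_0)\|_\infty$.
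\end{lemma}

\begin{proof}
With $v=v_0+\int_0^tu_y\,ds$, the system has the form
\[
U_t-A_0U_{yy}=G(U):=(A(v,\theta)-A_0)U_{yy}+F_2+v_yF_1,\qquad A_0=A(v_0,\theta_0).
\]
Here $A$ is a positive diagonal matrix of class $C^1$, and $F_j$ is a polynomial of degree at most $j$ in $U_y$ whose coefficients are continuous in $(v,U)$ for $v,\theta>0$.

Put $[U]=\sup_t\|U\|_{H^1}+\|(U_t,U_{yy})\|_{L^2L^2}$. For $G\in L^2L^2$, the decoupled linear equations $V_t-A_0V_{yy}=G$, with our initial and boundary conditions, have a unique solution in $\mathbb X_\tau$. It satisfies $[V]\le C_0(1+\|G\|_{L^2L^2})$ with $C_0$ independent of $\tau\le1$. Indeed, after subtracting the affine function of $y$ with boundary values $\bw^\pm$, one expands in eigenfunctions of $A_0\partial_y^2$ and tests with $V_{yy}$.

Let $K$ be the set of $U\in\mathbb X_\tau$ that satisfy the initial and boundary conditions and $[U]\le2C_0$. It is nonempty and convex, and it is compact and metrizable in the weak topology. On $K$, \eqref{sob} and \eqref{hol} give
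\[
\sup_t\|v_y\|\le C,\qquad\sup_t\|(v-v_0,U-U_0)\|_\infty+\|U_y\|_{L^2L^\infty}\le C\tau^{1/4}.
\]
For small $\tau$, therefore, $v$ and $\theta$ stay away from zero and $\|G(U)\|_{L^2L^2}\le C\tau^{1/4}\le1$. Thus $U\mapsto V$ maps $K$ into itself.

If $U_n\rightharpoonup U$ in $K$, then $(v_n,U_n)\to(v,U)$ uniformly by \eqref{hol}, $U_{n,y}\to U_y$ in $L^2L^\infty$ by interpolation, and $v_{n,y}\rightharpoonup v_y$ weakly-$*$ in $L^\infty L^2$. Hence $G(U_n)\rightharpoonup G(U)$ in $L^2L^2$, and the map is weakly continuous. We conclude by the Schauder--Tychonoff theorem: a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.
\end{proof}

\subsection{A priori estimates independent of $\mu$}

Consider a solution with the regularity of Lemma \ref{local} on any interval $[0,\tau]\subset[0,T]$. Positive constants $c,C$ do not depend on $\tau$ or on $\mu\in(0,\mu_0]$, and $\int$ without limits means $\int_I dy$. Formulas for time derivatives of first order energies are understood in integrated form. They are checked for smooth functions with the same homogeneous boundary conditions, keeping $v$ and the affine part of $\bw$ fixed, and extend to $\mathbb X_\tau$ by density. The equations are inserted afterwards.

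We use the maximum principle in the following form. If $z\in\mathbb X_\tau$, $z_y|_{\partial I}=0$ and $g\in L^1(0,\tau)$, then
\begin{equation}\label{mp}
z_t-(kz_y)_y\le g(t)\quad\Longrightarrow\quad z\le\max z(\cdot,0)+\int_0^tg\,ds .
\end{equation}
This follows by testing with the positive part of the difference of the two sides of the conclusion. In particular, no bound on $k$ enters.

\begin{lemma}\label{energy}
We have $\int(\theta+u^2+|\bw|^2+v|\bb|^2)\le C$ and $v,\theta\ge c$. Moreover,
\begin{equation}\label{rep}
\lambda\ln\frac v{v_0}=\Phi+\int_0^tP\,ds,\qquad\text{where }|\Phi|\le C,\quad\Phi_y=u-u_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf a=\bw^+-\bw^-$ and $\mathbf W=\bw^-+x(y,t)\mathbf a$. Then $\mathbf W=\bw$ on $\partial I$, $\mathbf W_y=v\mathbf a$, $|\mathbf W|\le C$ and $|\mathbf W_t|\le C(1+|u|)$. Test the last four equations of \eqref{lag} with $u$, $\bw-\mathbf W$, $\bb$ and $1$, and add. For $\mathcal E=\int\big(\theta+\frac12(u^2+|\bw-\mathbf W|^2+v|\bb|^2)\big)$ we find
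\[
\mathcal E'=\mu|\mathbf a|^2+\mathbf a\cdot\int v\bb-\int\mathbf W_t\cdot(\bw-\mathbf W)\le C(1+\mathcal E),
\]
which proves the first bound.

Put $\Phi=\int_0^t(\lambda u_y/v-P)\,ds$. The two identities in \eqref{rep} follow from $\eqref{lag}_{1,2}$. The energy bound controls both $\|\Phi_y\|$ and
\[
\frac d{dt}\int v\Phi=-\int u(u-u_0)-\int vP .
\]
Since $\int v=1$, it follows that $|\Phi|\le C$. As $P\ge0$, we get $v\ge c$. Consequently
\begin{equation}\label{flow}
f\ge\frac{\lambda u_y^2}{2v}+\frac{\nu|\bb_y|^2}v-C\theta^2 .
\end{equation}
Thus $z=1/\theta$ satisfies $z_t-(kz_y)_y=-f/\theta^2-2k\theta_y^2/\theta^3\le C$, and \eqref{mp} gives $\theta\ge c$.
\end{proof}

\begin{lemma}\label{vol}
We have $v\le C$, $\|v_y\|\le C$ and
\begin{equation}\label{diss}
\int_0^\tau\big(\|\theta\|_\infty+\|\theta_y/\sqrt\theta\|^2+\|u_y\|^2\big)dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
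Let $B=\int\theta_y^2/(v\theta)$. Since $\int v=1$, the oscillation of $\sqrt\theta$ on $I$ is at most $\frac12\sqrt B$. Hence $\|\theta\|_\infty\le C(1+B)$. Put $\alpha=\min\{q,1/2\}$, so that $k\ge c\theta^\alpha/v$ because $\theta\ge c$. Testing $\eqref{lag}_5$ with $\theta^{-\alpha}$ and using \eqref{flow}, we obtain
\[
\frac1{1-\alpha}\frac d{dt}\int\theta^{1-\alpha}\ge cB-C\|\theta\|_\infty^{1-\alpha}\int\theta\ge\frac c2B-C .
\]
Therefore $\int_0^\tau(B+\|\theta\|_\infty)\,dt\le C$. Next, integrating $\eqref{lag}_5$ and using \eqref{flow} gives
\[
\int_0^\tau\!\!\int\frac{u_y^2+|\bb_y|^2}v\,dt\le C+C\int_0^\tau\|\theta\|_\infty dt\le C .
\]
Since $\|\bb\|_\infty^2\le\int|\bb_y|^2/v$, we have $\int_0^\tau\|P\|_\infty dt\le C$. Now \eqref{rep} shows that $v\le C$, and \eqref{diss} follows. Finally, differentiating \eqref{rep} in $y$ yields $\|v_y(t)\|\le C+C\int_0^t\|P_y\|\,ds$, where
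\begin{equation}\label{Py}
\|P_y\|\le C\big(\|\theta_y\|+\|\bb_y\|^2+\|\theta\|_\infty\|v_y\|\big).
\end{equation}
As $\|\theta_y\|\le C(\|\theta\|_\infty+B)$, Gronwall's inequality bounds $\|v_y\|$.
\end{proof}

We come to the main step. Let $d(y)=\min\{y,M-y\}$ and $\psi=\min\{1,\mu^{1/4}e^{d/\sqrt\mu}\}$. This Lipschitz function satisfies
\begin{equation}\label{psi}
\sqrt\mu\,|\psi'|\le\psi\le1,\qquad\psi|_{\partial I}\le\mu^{1/4},\qquad\sqrt\mu+d\le C\psi^2,\qquad\int\psi^{-2}\le M+1 .
\end{equation}
The third property follows from $e^s\ge1+s$, and the fourth from $\psi^{-2}\le1+\mu^{-1/2}e^{-2d/\sqrt\mu}$.

\begin{lemma}\label{key}
We have $\|\psi\bw_y\|+\|\bw_y\|_1+\|\bb_y\|\le C$ and
\[
\int_0^\tau\Big(\|(\bw_t,\bb_t)\|^2+\|\psi(\bb_y/v)_y\|^2+\mu^{3/2}\|(\bw_y/v)_y\|^2+\|\bb_y\|_\infty^2+\mu\|\bw_y\|_\infty^2\Big)dt\le C .
\]
\end{lemma}

\begin{proof}
Set
\begin{gather*}
N=1+\|\psi\bw_y\|+(1+\|u_y\|)\|\bb_y\|,\qquad S=N+\sqrt\mu\,\|\psi\bw_{yy}\|+\|\bb_t\|,\\
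Z=\mu^{1/4}\|\psi\bw_y\|_\infty .
\end{gather*}
The bounds $c\le v\le C$ and $\|v_y\|\le C$ will be used freely.

\smallskip
{\bf Step 1.} We show that the integrand in the lemma is at most $CS^2$. By \eqref{sob}, \eqref{psi} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Z}
Z^2\le CNS,\qquad\sqrt\mu\,\|\bw_y\|_\infty\le CZ\le CS,\qquad\|\bw_y\|_1\le C\|\psi\bw_y\| .
\end{equation}
Using $\mu^{1/4}\le C\psi$ and then $\eqref{lag}_3$, we deduce
\begin{equation}\label{wt}
\mu^{3/4}\|(\bw_y/v)_y\|\le C\mu^{3/4}\big(\|\bw_{yy}\|+\|\bw_y\|_\infty\big)\le CS,\qquad\|\bw_t\|\le CS .
\end{equation}
Equation $\eqref{lag}_4$ says that $\nu(\bb_y/v)_y=v\bb_t+u_y\bb-\bw_y$. Since $\|\bb\|_\infty\le C\|\bb_y\|$, this gives
\[
\|(\bb_y/v)_y\|_1+\|\psi(\bb_y/v)_y\|\le CS .
\]
By Rolle's theorem, each component of $\bb_y/v$ has a zero. Also $\bb_{yy}=v(\bb_y/v)_y+v_y\bb_y/v$. Hence
\begin{equation}\label{by}
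\|\bb_y\|_\infty\le CS,\qquad\|\psi\bb_{yy}\|\le CS .
\end{equation}

{\bf Step 2.} Test $\eqref{lag}_3$ with $-(\psi^2\bw_y)_y$, and integrate the terms containing $\bw_t$ and $\bb_y$ by parts:
\begin{equation}\label{wid}
\begin{aligned}
\frac12\frac d{dt}\|\psi\bw_y\|^2&+\mu\int\frac{\psi^2|\bw_{yy}|^2}v=\Big[\psi^2\bw_y\cdot(\bw_t-\bb_y)\Big]_0^M+\int\psi^2\bw_y\cdot\bb_{yy}\\
&+\mu\int\Big(\frac{\psi^2v_y}{v^2}\bw_y\cdot\bw_{yy}-\frac{2\psi\psi'}v\bw_y\cdot\bw_{yy}+\frac{2\psi\psi'v_y}{v^2}|\bw_y|^2\Big).
\end{aligned}
\end{equation}
On $\partial I$ we have $\bw_t=(\bw^\pm)'$ and $\psi^2|\bw_y|\le Z$. By \eqref{psi} and \eqref{by}, the five terms on the right are bounded by constant multiples of $ZS$, $NS$, $ZS$, $NS$ and $NZ$, respectively.

Testing $\eqref{lag}_4$ with $\bb_t$ gives
\begin{equation}\label{bid}
\frac d{dt}\int\Big(\frac{\nu|\bb_y|^2}{2v}+\bw\cdot\bb_y\Big)+\int v|\bb_t|^2=\int\Big(\bw_t\cdot\bb_y-u_y\bb\cdot\bb_t-\frac{\nu u_y|\bb_y|^2}{2v^2}\Big).
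\end{equation}
By \eqref{wt} and \eqref{by}, the right side is at most
\[
\|\bw_t\|\|\bb_y\|+C\|u_y\|\|\bb_y\|\big(\|\bb_t\|+\|\bb_y\|_\infty\big)\le CNS .
\]

{\bf Step 3.} Since $\|\bw\|\le C$, we can fix $C_1$ so that
\[
J:=C_1+\frac12\|\psi\bw_y\|^2+\int\Big(\frac{\nu|\bb_y|^2}{2v}+\bw\cdot\bb_y\Big)\ge c\big(1+\|\psi\bw_y\|^2+\|\bb_y\|^2\big).
\]
Adding \eqref{wid} and \eqref{bid} and using \eqref{Z}, we get
\[
J'+c(S-N)^2\le C(N+Z)S\le CN^{1/2}S^{3/2}.
\]
By Young's inequality,
\[
J'+cS^2\le CN^2\le C\big(1+\|u_y\|^2\big)J .
\]
We have $J(0)\le C$ because $\psi\le1$. Gronwall's inequality and \eqref{diss} give $\sup J+\int_0^\tau S^2dt\le C$. Together with Step 1, this proves the lemma.
\end{proof}

The temperature and the longitudinal velocity are now estimated together.

\begin{lemma}\label{temp}
We have $\theta\le C$, $\|u_y\|\le C$ and $\int_0^\tau\big(\|(u_t,u_{yy})\|^2+\|f\|_\infty\big)dt\le C$.
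\end{lemma}

\begin{proof}
Let $\Theta=1+\max_{\ol I\times[0,\tau]}\theta$, which is finite. By \eqref{diss}, \eqref{Py} and Lemma \ref{key},
\[
\int_0^\tau\big(\|\theta\|_\infty^2+\|\theta_y\|^2+\|P_y\|^2\big)dt\le C\Theta .
\]
Testing $\eqref{lag}_2$ with $-u_{yy}$ and using \eqref{sob}, we find
\[
\frac d{dt}\|u_y\|^2+2c\|u_{yy}\|^2\le C\|v_y\|^2\|u_y\|_\infty^2+C\|P_y\|^2\le c\|u_{yy}\|^2+C\|u_y\|^2+C\|P_y\|^2 .
\]
Since $\int_0^\tau\|u_y\|^2dt\le C$, integration and another use of \eqref{sob} give
\[
\sup_t\|u_y\|^2+\int_0^\tau\|u_{yy}\|^2dt\le C\Theta,\qquad\int_0^\tau\|u_y\|_\infty^2dt\le C\Theta^{1/2}.
\]
Lemma \ref{key} controls the transverse terms in $f$, so
\[
\int_0^\tau\|f\|_\infty dt\le C+C\int_0^\tau\big(\|u_y\|_\infty^2+\|\theta\|_\infty\|u_y\|_\infty\big)dt\le C\Theta^{3/4}.
\]
By \eqref{mp}, $\Theta\le C\Theta^{3/4}$. Thus $\Theta\le C$, and the bound for $u_t$ follows from $\eqref{lag}_2$.
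\end{proof}

\begin{lemma}\label{flux}
We have $\|\theta_y\|\le C$ and $\int_0^\tau\|(\theta_t,\theta_{yy})\|^2dt\le C$.
\end{lemma}

\begin{proof}
The pair $(v,\theta)$ lies in a fixed compact subset of $(0,\infty)^2$, so $k$, $1/k$, $k_v$ and $k_\theta$ are bounded. Lemmas \ref{key} and \ref{temp} give $\|f\|_1\le C$, and hence $\int_0^\tau\|f\|^2dt\le C$. The heat flux $h=k\theta_y$ vanishes on $\partial I$. From $h_t=(k\theta_t)_y+k_v(u_y\theta_y-v_y\theta_t)$ we get
\[
\frac12\frac d{dt}\|h\|^2+\int k\theta_th_y=\int k_vh\,(u_y\theta_y-v_y\theta_t)\le C\|h\|_\infty\big(\|h\|+\|\theta_t\|\big).
\]
Insert $\theta_t=h_y+f$ and $\|h\|_\infty^2\le2\|h\|\|h_y\|$. Young's inequality gives
\[
\frac d{dt}\|h\|^2+c\|h_y\|^2\le C\big(\|h\|^2+\|f\|^2\big).
\]
This bounds $\theta_y$ in $L^\infty L^2$, and $h_y$ and $\theta_t$ in $L^2L^2$. Finally, $k\theta_{yy}=h_y-(k_vv_y+k_\theta\theta_y)\theta_y$ shows that $\|\theta_{yy}\|\le C(\|h_y\|+\|h\|_\infty)\le C\|h_y\|$.
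\end{proof}

For fixed $\mu$, these lemmas bound the quantity on which the existence time in Lemma \ref{local} depends. The solution therefore extends to $[0,T]$. Since $\mu_0$ is arbitrary, this holds for every $\mu>0$.

The map $(y,t)\mapsto(x,t)$ is a $C^1$ diffeomorphism of $\ol I\times[0,T]$ onto $\ol Q_T$, with
\[
dx=v\,dy,\qquad\partial_x=v^{-1}\partial_y,\qquad\partial_t|_x=\partial_t|_y-u\,\partial_x,\qquad c\,d\le\omega\le Cd .
\]
It carries our solution to a strong solution of \eqref{mhd}--\eqref{ibc}. By \eqref{psi} and $|u|\le\sqrt d\,\|u_y\|$,
\[
\mu^{1/4}+\sqrt\omega+|u|\le C\psi .
\]
In particular $\|u\bw_x\|\le C$, as is needed for the Eulerian derivative $\bw_t$. Now \eqref{ve} can be read off from Lemmas \ref{energy}--\ref{flux}. So can the bound $\|(u_x,\bb_x,\theta_x)\|_{L^2(0,T;L^\infty)}\le C$. Thus all the norms that define $\mathbb F$ are bounded uniformly in $\mu$. Moreover, $\mu^2\|\bw_x\|_4^4\le(\mu\|\bw_x\|^2)(\mu\|\bw_x\|_\infty^2)$, so that
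\begin{equation}\label{res}
\big\|\big(\mu\bw_{xx},\ \mu|\bw_x|^2\big)\big\|_{L^2(Q_T)}^2\le C\sqrt\mu .
\end{equation}
This proves part (i) apart from uniqueness, which is shown in Section 2.3.

\subsection{Proof of Theorem 1.1(ii)}

From now on we work in the variable $x$, and $\int$ means $\int_\Omega dx$. One inequality gives the limit, the rate and both uniqueness statements.

Let $(\rho,u,\bw,\bb,\theta)$ and $(\ol\rho,\ol u,\ol\bw,\ol\bb,\ol\theta)$ be any two solutions in $\mathbb F$ with the same data and with shear viscosities $\mu,\ol\mu\ge0$. A solution with positive shear viscosity is assumed to be strong. A tilde denotes a difference: $\wt\rho=\rho-\ol\rho$, $\wt\kappa=\kappa(\rho,\theta)-\kappa(\ol\rho,\ol\theta)$, and so on. Put
\[
H^2=\frac12\int\Big(\wt\rho^{\,2}+|\wt\bb|^2+\rho\big(\wt u^2+|\wt\bw|^2+\wt\theta^2\big)\Big),\qquad G=\|(\wt u_x,\wt\bb_x,\wt\theta_x)\| .
\]

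\begin{lemma}\label{comp}
There is a function $\Lambda\ge1$ such that
\begin{equation}\label{stab}
(H^2)'+cG^2\le C\Lambda^2H^2+\mathcal R,
\end{equation}
where
\[
\mathcal R=\int\Big(\mu\bw_{xx}-\frac\rho{\ol\rho}\,\ol\mu\,\ol\bw_{xx}\Big)\cdot\wt\bw+\int\big(\mu|\bw_x|^2-\ol\mu|\ol\bw_x|^2\big)\wt\theta .
\]
The numbers $1/c$, $C$ and $\|\Lambda\|_{L^2(0,T)}$ are bounded in terms of the $\mathbb F$-norms of the two solutions.
\end{lemma}

\begin{proof}
Take $\Lambda=1+\|(u_x,\bb_x,\ol u_x,\ol\bb_x,\ol\theta_x)\|_\infty+\|(\ol u_t,\ol\theta_t)\|$. With $D=\partial_t+u\partial_x$, $\ol D=\partial_t+\ol u\partial_x$ and $P=p+\frac12|\bb|^2$, subtraction gives
\begin{align*}
\wt\rho_t&=-(\ol u\wt\rho+\rho\wt u)_x,\\
\rho D\wt u&=(\lambda\wt u_x-\wt P)_x-\wt\rho\,\ol D\ol u-\rho\wt u\,\ol u_x,\\
\rho D\wt\bw&=\wt\bb_x-(\wt\rho/\ol\rho)\ol\bb_x-\rho\wt u\,\ol\bw_x+\mu\bw_{xx}-(\rho/\ol\rho)\ol\mu\,\ol\bw_{xx},\\
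\wt\bb_t&=(\nu\wt\bb_x+\wt\bw-u\wt\bb-\wt u\,\ol\bb)_x,\\
\rho D\wt\theta&=(\kappa\wt\theta_x+\wt\kappa\,\ol\theta_x)_x-\wt\rho\,\ol D\,\ol\theta-\rho\wt u\,\ol\theta_x-p\wt u_x-\wt p\,\ol u_x\\
&\quad+\lambda(u_x+\ol u_x)\wt u_x+\nu(\bb_x+\ol\bb_x)\cdot\wt\bb_x+\mu|\bw_x|^2-\ol\mu|\ol\bw_x|^2 .
\end{align*}
Test these with $\wt\rho,\wt u,\wt\bw,\wt\bb,\wt\theta$, and use $\int\rho g\,Dg=\frac12\frac d{dt}\int\rho g^2$. In the equations for $\wt u,\wt\bb,\wt\theta$, integrate the divergence terms by parts; the boundary terms vanish. The diffusion terms contribute at least $cG^2$ to the left side, and the terms containing $\mu$ or $\ol\mu$ add up to $\mathcal R$.

Every other term is at most $C\Lambda H(H+G)$. To check this, note that
\[
\|(\wt P,\wt p,\wt\kappa)\|\le CH,\qquad|\wt u|\le\sqrt\omega\,G,\qquad\|\wt\theta\|_\infty\le C(H+G).
\]
The first equation contributes
\[
-\frac12\int\ol u_x\wt\rho^{\,2}-\int(\rho_x\wt u+\rho\wt u_x)\wt\rho\le C\Lambda H^2+CHG .
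\]
Further,
\begin{gather*}
\int|\wt\rho|\big(|\wt u\,\ol D\ol u|+|\wt\theta\,\ol D\,\ol\theta|\big)\le C\Lambda H\|(\wt u,\wt\theta)\|_\infty\le C\Lambda H(H+G),\\
\int\rho|\wt u||\ol\bw_x||\wt\bw|\le CG\|\sqrt\omega\,\ol\bw_x\|H\le CHG .
\end{gather*}
Each remaining integrand is a product of three factors, bounded by $C\Lambda$ in $L^\infty$, by $CH$ in $L^2$, and by $C(H+G)$ in $L^2$. Young's inequality gives \eqref{stab}.
\end{proof}

Apply the lemma to the solutions of Section 2.1 with $\mu,\ol\mu\in(0,\mu_0]$. We have $H(0)=0$ and, by \eqref{res}, $\int_0^t|\mathcal R|\,ds\le C(\sqrt\mu+\sqrt{\ol\mu})+\int_0^tH^2ds$. Gronwall's inequality yields
\begin{equation}\label{cauchy}
\sup_{[0,T]}H^2+\int_0^TG^2dt\le C\big(\sqrt\mu+\sqrt{\ol\mu}\big).
\end{equation}
So, as $\mu\to0$, the solutions converge in $C([0,T];L^2)$, and $(u_x,\bb_x,\theta_x)$ converges in $L^2(Q_T)$. Denote the limit by $(\ol\rho,\ol u,\ol\bw,\ol\bb,\ol\theta)$.

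The bounds \eqref{ve} now imply all the weak and weak-$*$ convergences in (ii), the convergence of $\bw$ in $L^r(Q_T)$, and $\sqrt\mu\,\|\bw_x\|_{L^2(Q_T)}\le C\mu^{1/4}$. By \eqref{hol}, they also bound $(\rho,u,\bb,\theta)$ in $C^{1/4}(\ol Q_T)$ and $\bw$ in $C^{1/4}(\ol\Omega_\delta\times[0,T])$. The compact embedding $C^{1/4}\subset C^\alpha$ gives the H\"older convergences.

For fixed $\delta$ and small $\mu$, we have $\psi=1$ whenever $x\in\Omega_\delta$. Lemma \ref{key} therefore bounds $\ol\bw_x$ in $L^\infty(0,T;L^2(\Omega_\delta))$ and $\ol\bb_{xx}$ in $L^2(\Omega_\delta\times(0,T))$, independently of $\delta$. This proves \eqref{extra}. The other conditions defining $\mathbb F$ follow from uniform convergence and lower semicontinuity of norms.

The strong convergences and \eqref{res} allow us to pass to the limit in every term of \eqref{mhd} in the sense of distributions. The initial values are preserved. So is the condition $\theta_x|_{x=0,1}=0$, because $\theta_x\rightharpoonup\ol\theta_x$ in $L^2(0,T;H_0^1)$. Thus the limit is a solution in $\mathbb F$ of the problem with $\mu=0$.

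\subsection{Proof of Theorem 1.1(iii) and uniqueness}

In Lemma \ref{comp}, let the first solution be that of Section 2.1, and let the second be any solution in $\mathbb F$ with $\ol\mu=0$. The proof of \eqref{cauchy} applies unchanged and gives (iii). In particular, every such solution equals the limit found above, which is the uniqueness claimed in (ii).

Finally, consider two strong solutions with $\mu=\ol\mu>0$. Both belong to $\mathbb F$, since $\rho_t=-(\rho u)_x$. As $\wt\bw$ now vanishes on the boundary, $\|\wt\bw\|_\infty\le\|\wt\bw_x\|$ and
\begin{align*}
\mathcal R&=-\mu\|\wt\bw_x\|^2-\mu\int\frac{\wt\rho}{\ol\rho}\,\ol\bw_{xx}\cdot\wt\bw+\mu\int\wt\theta\,(\bw_x+\ol\bw_x)\cdot\wt\bw_x\\
&\le C\mu\big(\|\ol\bw_{xx}\|^2+\|\bw_x+\ol\bw_x\|_\infty^2\big)H^2 .
\end{align*}
The coefficient of $H^2$ is integrable in time, so \eqref{stab} forces $H\equiv0$. Theorem \ref{main} is proved.\qed

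\section{Proof of Theorem 1.3}

The interior estimate is obtained as in \cite{QYYZ}. For $\delta\le1/4$, apply \eqref{sob} on $\Omega_\delta$ and use Theorem \ref{main}(iii), $\eqref{ve}_5$ and \eqref{extra}. This gives
\[
\|\bw-\ol\bw\|_{L^\infty(\Omega_\delta\times(0,T))}^2\le C\mu^{1/4}\big(\mu^{1/4}+\delta^{-1/2}\big),
\]
which tends to zero for $\delta=\delta(\mu)$. By \eqref{extra} and \eqref{hol}, $\ol\bw$ is continuous on $\ol Q_T$. Hence, for every $\mu>0$,
\[
\|\bw-\ol\bw\|_{L^\infty(Q_T)}\ge\max_{t\in[0,T]}\max\big\{|\bw^-(t)-\ol\bw(0,t)|,\ |\bw^+(t)-\ol\bw(1,t)|\big\}>0,
\]
and this lower bound does not depend on $\mu$. The other components converge uniformly on $\ol Q_T$ by Theorem \ref{main}(ii).\qed

\end{document}
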